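\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\mes}{mes}

\title[Additive energy and pair correlations: a short proof]
{A short proof of the additive energy criterion in metric pair
correlation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner, Larcher and Lewko proved that a power saving in the additive
energy of an integer sequence $\{a(x)\}_{x\ge1}$ forces
$\{\alpha a(x)\}_{x\ge1}$ to have Poissonian pair correlations modulo one
for almost all $\alpha$. For sequences of polynomial growth they also
bounded the Hausdorff dimension of the exceptional set. We give a short,
self-contained proof of both statements. It uses no Fourier analysis, and
the GCD sum which arises is estimated by comparing it with itself through
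the Cauchy--Schwarz inequality. For energy $O(N^{3-\ve})$ and growth
$O(x^d)$, the proof lowers the dimension bound from $1-\frac{\ve}{d+3}$ to
$1-\frac{\ve}{d+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{a(x)\}_{x\ge1}$ be a sequence of distinct integers, let $\alpha$ be
real, and write $\|\cdot\|$ for the distance to the nearest integer. The
\emph{pair correlations} of the points $\alpha a(x)$ modulo one are
measured by
$$
R_2(s,\alpha,N)=\frac1N\,\#\Big\{1\le x\ne y\le N:\
\big\|\alpha\big(a(x)-a(y)\big)\big\|\le\frac sN\Big\}.
$$
They are called \emph{Poissonian} if
\begin{equation}\label{poiss}
\lim_{N\to\infty}R_2(s,\alpha,N)=2s\qquad\text{for all } s\ge0,
\end{equation}
which is the almost sure behavior of independent uniform random points.

Rudnick and Sarnak~\cite{rs} established~\eqref{poiss} for almost all
$\alpha$ when $a(x)=x^d$ with $d\ge2$, and Rudnick and Zaharescu~\cite{rz}
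did so for lacunary sequences. Aistleitner, Larcher and Lewko~\cite{all}
unified these results by means of the \emph{additive energy}
$$
E(A_N)=\#\big\{(a_1,a_2,a_3,a_4)\in A_N^4:\ a_1+a_2=a_3+a_4\big\}
$$
of the set $A_N=\{a(1),\dots,a(N)\}$. If $r(v)$ counts the pairs
$x,y\le N$ with $a(x)-a(y)=v$, then
\begin{equation}\label{energy}
E(A_N)=\sum_{v\in\mathbb Z}r(v)^2\ge N^2 .
\end{equation}
The purpose of this note is to give a simple proof of their main theorem,
in the following stronger form.

\begin{theorem}\label{th1}
Assume that the distinct integers $a(1),a(2),\dots$ satisfy
$E(A_N)\ll N^{3-\ve}$ for some $\ve>0$. Then~\eqref{poiss} holds for almost
all $\alpha$. If in addition $|a(x)|\ll x^d$, then the real numbers
$\alpha$ violating~\eqref{poiss} form a set of Hausdorff dimension at most
$$
\frac{d+1-\ve}{d+1}.
$$
\end{theorem}

Theorem~1 of~\cite{all} is this statement with the larger bound
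$\frac{d+3-\ve}{d+3}$. Its proof expands $R_2$ in a Fourier series and,
after treating three ranges of frequencies, bounds the variance by a GCD
sum. That sum is then estimated by a theorem of Bondarenko and
Seip~\cite{bs}. For the dimension, the variance estimate is transferred to
a Frostman measure, using a derivative bound and dyadic decompositions of
both the frequencies and the level sets.

The shortest earlier route known to us replaces~\cite{bs} by the argument
of Lewko and Radziwi\l\l~\cite{lr}. They express the GCD sum as an
expectation involving a random model of the zeta function, whose large
values they control through its high moments. Bloom and Walker~\cite{bw}
combined this method with incidence geometry and the Fourier reduction
of~\cite{all}, and obtained the first part of the theorem already for
$E(A_N)\ll N^3(\log N)^{-C}$ with $C$ large; see~\cite{bm} for an explicit
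$C$. We do not reprove this refinement.

Our main simplification concerns the GCD sum. We raise the entries of the
GCD matrix to a power slightly above $1$, and observe that the square of
the resulting matrix is bounded entrywise by a constant multiple of the
original one. One application of the Cauchy--Schwarz inequality then bounds
the GCD sum in terms of itself. Neither a random model and its moments nor
a reduction to extremal sets of integers is needed. In addition, a
classical count of equally spaced points replaces the Fourier series, and
the dimension bound is read off from the estimate for Lebesgue measure.
Beyond unique factorization, the only arithmetic fact we use is the divisor
bound \cite[Theorem~315]{hw}: the number $\tau(n)$ of positive divisors of
$n$ satisfies
\begin{equation}\label{divisor}
\tau(n)\ll_\eta n^\eta\qquad\text{for every }\eta>0 .
\end{equation}

\section{Applications}

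We illustrate the improved dimension bound with $a(x)=x^d$, for an integer
$d\ge2$. Nothing in this section is used later. The energy is estimated as
in~\cite[Section~2]{all}. If $x^d-y^d=v>0$, then $h=x-y$ divides $v$, and
$h$ determines $y$ because $(y+h)^d-y^d$ increases strictly with $y$. Hence
$r(v)\le\tau(|v|)$ for $v\neq0$. Since $\sum_v r(v)=N^2$, it follows
from~\eqref{energy} and~\eqref{divisor} that every $\ve<1$ is admissible.
The exceptional set therefore has dimension at most $\frac d{d+1}$,
compared with $\frac{d+2}{d+3}$ in~\cite{all}.

It is noted in~\cite{all} that examples from~\cite{rs} give the lower bound
$\frac2{d+1}$. For the squares, our upper bound $\frac23$ is thus the exact
dimension. This value also follows from the much stronger result of the
recent preprint~\cite{quad}, according to which~\eqref{poiss} holds for
$a(x)=x^2$ and every irrational $\alpha$ of irrationality exponent less
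than $3$.

\section{Preliminary results}

For positive integers $v$ and $w$ put
$$
g(v,w)=\frac{\gcd(v,w)}{\sqrt{vw}}=\prod_p p^{-|v_p-w_p|/2},
$$
where $v_p$ is the exponent of the prime $p$ in $v$.

\begin{lemma}\label{lem:gcd}
Let $\theta>1$, and let $b$ be a non-negative, finitely supported function
on the positive integers with $\sum_v b(v)=1$. Then
$$
S:=\sum_{v,w}b(v)b(w)g(v,w)\ \ll_\theta\
\Big(\sum_v b(v)^2\Big)^{1/(2\theta-1)}.
$$
\end{lemma}

\begin{proof}
We first show that, uniformly in $v$ and $w$,
\begin{equation}\label{square}
\sum_{u=1}^\infty g(u,v)^\theta g(u,w)^\theta\ll_\theta g(v,w).
\end{equation}
Put $e_p=|v_p-w_p|$ and $n=\prod_p p^{e_p}$, so that $g(v,w)=n^{-1/2}$. The
quantity $|j-v_p|+|j-w_p|$ equals $e_p$ for the $e_p+1$ integers $j$ in the
closed interval with endpoints $v_p$ and $w_p$. It equals $e_p+2k$ for the
two integers at distance $k\ge1$ from this interval. By unique
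factorization, the sum in~\eqref{square} is therefore
\begin{align*}
\prod_p\sum_{j\ge0}p^{-\theta(|j-v_p|+|j-w_p|)/2}
&\le\prod_p p^{-\theta e_p/2}\Big(e_p+1+\frac{2}{p^\theta-1}\Big)\\
&\le\frac{\tau(n)}{n^{\theta/2}}\prod_p\Big(1+\frac2{p^\theta-1}\Big).
\end{align*}
As $\theta>1$, the last product converges, and
$\tau(n)n^{-\theta/2}\ll_\theta n^{-1/2}$ by~\eqref{divisor}. This
proves~\eqref{square}.

Now apply, in this order, the convexity of $t\mapsto t^\theta$, the
Cauchy--Schwarz inequality in $u$, and~\eqref{square}:
\begin{align*}
S^{2\theta}
&\le\Big(\sum_u b(u)\sum_v b(v)g(u,v)^\theta\Big)^2\\
&\le\Big(\sum_u b(u)^2\Big)\sum_{v,w}b(v)b(w)
      \sum_u g(u,v)^\theta g(u,w)^\theta\\
&\ll_\theta\Big(\sum_u b(u)^2\Big)\,S .
\end{align*}
Dividing by $S$, which is positive and finite, gives the lemma.
\end{proof}

Bounds of this strength are known, and for equal weights they go back to
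Dyer and Harman~\cite{dh}. The description of $g$ by prime exponents is
standard (see~\cite{abs}), and the use of convexity to pass from $g$ to
$g^\theta$ is taken from~\cite{lr}. The step which we have not found in the
literature is the use of~\eqref{square} to return to the original sum.

The second lemma is a classical overlap estimate from metric Diophantine
approximation; compare \cite[Chapter~3]{harman} and \cite[Section~2.1]{hm}.
We write $\mes$ for Lebesgue measure.

\begin{lemma}\label{lem:overlap}
Let $0<\delta\le\frac12$, and put
$B_v=\{\alpha\in\mathbb R/\mathbb Z:\|v\alpha\|\le\delta\}$. For all
positive integers $v,w$ we have $\mes(B_v)=2\delta$ and
$$
\mes(B_v\cap B_w)\le4\delta^2+2\delta\,g(v,w).
$$
\end{lemma}

\begin{proof}
Multiplication by a positive integer preserves the measure on
$\mathbb R/\mathbb Z$. This gives the first claim, and shows that neither
side of the inequality changes when $v$ and $w$ are divided by their
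greatest common divisor. So let $v\le w$ be coprime. Substituting
$\alpha=(j+t)/w$, with an integer $0\le j<w$ and $-\frac12\le t<\frac12$,
we get
$$
\mes(B_v\cap B_w)=\frac1w\int_{-\delta}^{\delta}
\#\Big\{0\le j<w:\ \Big\|\frac{v(j+t)}{w}\Big\|\le\delta\Big\}\,dt .
$$
For fixed $t$ the $w$ points $v(j+t)/w$ are equally spaced modulo one, so
the integrand is at most $2\delta w+1$. The measure is thus at most
$4\delta^2+2\delta/w$, and $1/w\le1/\sqrt{vw}=g(v,w)$.
\end{proof}

\section{The variance estimate}

From now on we assume that $E(A_N)\ll N^{3-\ve}$ and fix $0<\beta<\ve$.
Note that $\ve\le1$ by~\eqref{energy}. Implied constants may depend on the
sequence and on all fixed parameters, but not on $N$. Since $R_2$ has
period one in $\alpha$, it suffices to consider $\alpha\in[0,1]$.

\begin{lemma}\label{lem:var}
For fixed $s>0$ and all $N\ge\max(2,2s)$,
$$
\int_0^1\big(R_2(s,\alpha,N)-2s\big)^2\,d\alpha\ll N^{-\beta}.
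$$
\end{lemma}

\begin{proof}
For $v\ge1$ let $b(v)=\frac{2r(v)}{N(N-1)}$, the proportion of pairs
$x\ne y$ with $|a(x)-a(y)|=v$. Then $\sum_v b(v)=1$ because the $a(x)$ are
distinct, and $\sum_v b(v)^2\ll N^{-1-\ve}$ by~\eqref{energy}. With
$\delta=s/N$ we have
$$
R_2(s,\alpha,N)=(N-1)\sum_{v}b(v)\mathbf 1_{B_v}(\alpha).
$$
By Lemmas~\ref{lem:overlap} and~\ref{lem:gcd}, this function of $\alpha$
has mean $2s-2s/N$ and variance
\begin{align*}
&(N-1)^2\sum_{v,w}b(v)b(w)\big(\mes(B_v\cap B_w)-4\delta^2\big)\\
&\qquad\le2sN\sum_{v,w}b(v)b(w)g(v,w)\ll N^{1-(1+\ve)/(2\theta-1)}.
\end{align*}
Choose $\theta>1$ with $2\theta-1=(1+\ve)/(1+\beta)$, so that the last
expression is $N^{-\beta}$. The integral in the lemma is the variance plus
$(2s/N)^2$, and hence is $O(N^{-\beta})$.
\end{proof}

For fixed $s,\eta>0$ define
$$
\Omega_N(s,\eta)=\big\{\alpha\in[0,1]:\ |R_2(s,\alpha,N)-2s|>\eta\big\}.
$$
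Lemma~\ref{lem:var} and Chebyshev's inequality give
\begin{equation}\label{bad}
\mes\big(\Omega_N(s,\eta)\big)\ll N^{-\beta}.
\end{equation}
Both parts of the theorem will follow from this bound.

\section{Proof of the first part of Theorem~\ref{th1}}\label{sec:ae}

We pass to a subsequence in the usual way (see~\cite{rs,rz,all}). Let
$N_j=\lceil e^{\sqrt j}\,\rceil$. Then $N_{j+1}/N_j\to1$, and
$\sum_jN_j^{-c}<\infty$ for every $c>0$. Let $\Omega(s,\eta)$ consist of
those $\alpha$ which lie in $\Omega_{N_j}(s,\eta)$ for infinitely many $j$,
and set
$$
\Omega=\bigcup_{\substack{s,\eta\in\mathbb Q\\ 0<\eta<s}}\Omega(s,\eta).
$$
By~\eqref{bad} and the Borel--Cantelli lemma, $\mes(\Omega)=0$. We show
that~\eqref{poiss} holds for every $\alpha\in[0,1]\setminus\Omega$.

For such $\alpha$ we have $R_2(t,\alpha,N_j)\to2t$ for all rational $t>0$.
Given a real $s>0$, take rationals $0<t<s<t'$. If $j$ is large and
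$N_j\le N\le N_{j+1}$, then $t/N_j\le s/N\le t'/N_{j+1}$, and so
$$
N_j\,R_2(t,\alpha,N_j)\le N\,R_2(s,\alpha,N)
\le N_{j+1}\,R_2(t',\alpha,N_{j+1}).
$$
Dividing by $N$, we see that the lower and upper limits of
$R_2(s,\alpha,N)$ lie in $[2t,2t']$. Letting $t,t'\to s$ gives
$R_2(s,\alpha,N)\to2s$. The case $s=0$ follows, because
$0\le R_2(0,\alpha,N)\le R_2(s,\alpha,N)$ for every $s>0$. \qed

\section{Proof of the Hausdorff estimate}

We turn~\eqref{bad} into a covering by short intervals. This is a standard
device, used for Weyl sums by Chen and Shparlinski~\cite{cs}. Here the
monotonicity of $R_2$ in $s$ takes the place of the continuity of those
sums.

By Section~\ref{sec:ae}, every exceptional $\alpha\in[0,1]$ lies in the
countable union $\Omega$. It is therefore enough to bound the dimension of
$\Omega(s,\eta)$ for fixed $0<\eta<s$. Put $\rho=\eta/3$, and choose $K>0$
such that $|a(x)-a(y)|\le KN^d$ for all $N$ and all $x,y\le N$. Cut $[0,1]$
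into $L=\lceil KN^{d+1}/\rho\rceil$ intervals of length $1/L$. If $\alpha$
and $\alpha'$ lie in the same interval, then
$|(\alpha-\alpha')(a(x)-a(y))|\le\rho/N$ for $x,y\le N$, whence
$$
R_2(s-\rho,\alpha',N)\le R_2(s,\alpha,N)\le R_2(s+\rho,\alpha',N).
$$
Thus $R_2(s,\alpha,N)>2s+3\rho$ implies
$R_2(s+\rho,\alpha',N)>2(s+\rho)+\rho$, and $R_2(s,\alpha,N)<2s-3\rho$
implies $R_2(s-\rho,\alpha',N)<2(s-\rho)-\rho$. Each of our intervals which
meets $\Omega_N(s,\eta)$ is consequently contained in
$$
\Omega_N(s+\rho,\rho)\cup\Omega_N(s-\rho,\rho).
$$
By~\eqref{bad} there are $O(LN^{-\beta})$ such intervals.

Now let $\nu>1-\frac{\beta}{d+1}$. The $\nu$-th powers of the lengths of
these intervals have sum
$$
\ll L^{1-\nu}N^{-\beta}\ll N^{-c},\qquad c=\beta-(d+1)(1-\nu)>0 .
$$
For any $J$, the intervals obtained for $N=N_j$ with $j\ge J$ cover
$\Omega(s,\eta)$. As $J\to\infty$, their maximal length and
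$\sum_{j\ge J}N_j^{-c}$ both tend to zero. Hence $\Omega(s,\eta)$ has
$\nu$-dimensional Hausdorff measure zero, and its dimension is at most
$1-\frac\beta{d+1}$. The set does not depend on $\beta$, so letting
$\beta\to\ve$ completes the proof of Theorem~\ref{th1}. \qed

\begin{thebibliography}{99}

\bibitem{abs} C.~Aistleitner, I.~Berkes and K.~Seip, \emph{GCD sums from
Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc.
\textbf{17} (2015), 1517--1546.

\bibitem{all} C.~Aistleitner, G.~Larcher and M.~Lewko, \emph{Additive
energy and the Hausdorff dimension of the exceptional set in metric pair
correlation problems}, with an appendix by J.~Bourgain, Israel J. Math.
\textbf{222} (2017), 463--485.

\bibitem{bm} T.~Bera and E.~Malavika, \emph{Metric Poissonian pair
correlation and additive energy}, arXiv:2506.15274.

\bibitem{bw} T.~F.~Bloom and A.~Walker, \emph{GCD sums and sum-product
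estimates}, Israel J. Math. \textbf{235} (2020), 1--11.

\bibitem{bs} A.~Bondarenko and K.~Seip, \emph{GCD sums and complete sets of
square-free numbers}, Bull. Lond. Math. Soc. \textbf{47} (2015), 29--41.

\bibitem{cs} C.~Chen and I.~E.~Shparlinski, \emph{Hausdorff dimension of
the large values of Weyl sums}, arXiv:1904.04457.

\bibitem{dh} T.~Dyer and G.~Harman, \emph{Sums involving common divisors},
J. London Math. Soc. (2) \textbf{34} (1986), 1--11.

\bibitem{hw} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the
Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{harman} G.~Harman, \emph{Metric Number Theory}, Oxford University
Press, 1998.

\bibitem{hm} M.~Hauke-Treuer and M.~Munsch, \emph{Diophantine approximation
with restricted denominators, metric gaps, and GCD sums of rough numbers},
arXiv:2611.41149.

\bibitem{lr} M.~Lewko and M.~Radziwi\l\l, \emph{Refinements of G\'al's
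theorem and applications}, Adv. Math. \textbf{305} (2017), 280--297.

\bibitem{rs} Z.~Rudnick and P.~Sarnak, \emph{The pair correlation function
of fractional parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998),
61--70.

\bibitem{rz} Z.~Rudnick and A.~Zaharescu, \emph{A metric result on the pair
correlation of fractional parts of sequences}, Acta Arith. \textbf{89}
(1999), 283--293.

\bibitem{quad} \emph{Pair correlation of quadratic sequences at the mean
spacing}, preprint, arXiv:2612.42214.

\end{thebibliography}

\end{document}
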